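\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}

\title{Distinguished involutions for $p$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias and Jensen conjectured that each left $p$-cell of a Weyl group contains exactly one involution satisfying a numerical inequality modelled on Lusztig's distinguished involutions. We prove that such an involution always exists, which gives the conjecture in type $A$. We then show that uniqueness fails for every prime $p$ in symplectic groups of large rank, and for every odd prime in orthogonal groups of large rank. The counterexamples are built from non-perverse parity sheaves, moved into a single cell of a symmetric group.
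\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cells and the Hecke category}
Let $G$ be a connected complex reductive group with Borel subgroup $B$ and Weyl group $W$. The Kazhdan--Lusztig basis $\{b_w\}$ of the Hecke algebra partitions $W$ into left, right and two-sided cells \cite{KL}. Every left cell contains a unique distinguished involution. These involutions are the units of Lusztig's asymptotic algebra, and much of cell theory is organized around them \cite{L2}.

With coefficients of characteristic $p$, the indecomposable objects of the Hecke category are the parity sheaves on $G/B$ \cite{JMW}. Their characters form the $p$-canonical basis $\{c_w\}$ \cite{JW}. The cells of this basis are the $p$-cells, whose systematic study was begun by Jensen \cite{J1}.

Write $c_xc_y=\sum_z\mu_{x,y}^zc_z$, and let $\tau(c_x)$ be the coefficient of the identity in the standard basis expansion of $c_x$. For an involution $x$ (we allow $x=1$), define its \textbf{excess} by
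\[\delta(x)=\deg\mu_{x,x}^x-\val\tau(c_x).\]
Here $\deg$ and $\val$ are the largest and smallest exponents of a Laurent polynomial, and $\delta(x)=-\infty$ if $\mu_{x,x}^x=0$. For the Kazhdan--Lusztig basis one has $\delta(x)\le0$, with equality exactly at the distinguished involutions. For the $p$-canonical basis the excess can be positive, and the following definition of $p$-distinguished involutions was proposed.

\begin{conj}[{Elias--Jensen \cite[\S1.3]{EJ}}]\label{conj}
Every left $p$-cell contains a unique involution $d$ with $\delta(d)\ge0$.
\end{conj}

The conjecture is due to Jensen. In \cite{EJ} the inequality is written as $-\val(\mu_{d,d}^d)\ge\val(h_d^1)$, where $h^1_d=\tau(c_d)$. This is the same condition, because $\mu_{d,d}^d$ is bar-invariant.

\subsection{Results}

\begin{thm}\label{intro}
Let $p$ be a prime.
\begin{enumerate}
\item For every $G$, each left $p$-cell contains an involution $d$ with $\delta(d)\ge0$. Conjecture \ref{conj} holds in type $A$.
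\item Conjecture \ref{conj} is false for $G=Sp_{2n}$ when $n$ is sufficiently large. If $p$ is odd, it is also false for $SO_{2n+1}$ and $SO_{2n}$ when $n$ is sufficiently large.
\end{enumerate}
\end{thm}

We name the group rather than the Dynkin type, since the $2$-canonical bases of $Sp_{2n}$ and $SO_{2n+1}$ differ. The involution in (1) is canonical. It is characterized by a universal property in the Hecke category (Theorem \ref{duflo}). A more precise form of (2) is Theorem \ref{main}.

We make no attempt to minimize the rank. We do not decide uniqueness for the finitely many exceptional groups, or for orthogonal groups when $p=2$.

\subsection{Method of proof}
For existence, we decompose the coevaluation map of a parity sheaf and find a component through which all the others factor. This is a version of the construction of Duflo involutions by Mazorchuk and Miemietz \cite{MM}. The inversion map of $G$ shows that the resulting element is an involution, and the inequality follows from the construction.

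The failure of uniqueness rests on the fact that the excess is additive over the factors of a parabolic subgroup. We therefore need two ingredients. The first is a left $p$-cell with two involutions of finite excess. We find one in $Sp_6$ by a computation with isotropic planes, and another in $SO_8$. The second is a supply of involutions of positive excess. An irreducible Dynkin diagram has at most one component outside type $A$ in any subdiagram, so these must be found in symmetric groups, where $p$-cells and ordinary cells coincide.

To produce them we start from a non-perverse parity sheaf. The first example in type $A$ is due to Libedinsky and Williamson \cite{LW}, and McNamara gave examples for all primes \cite{M}. We move the example into a single two-sided cell, following an idea of Lanini and McNamara \cite{LM}. The element so obtained need not be an involution. The main step, Proposition \ref{excess}, uses Jensen's cellularity theorem \cite{J2} to transfer its failure of perversity to the two involutions attached to it.

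\section{Notations and conventions}

\subsection{Hecke algebra}
Let $H$ be the Hecke algebra of $W$ over $\Z[v,v^{-1}]$, with standard basis $\{H_w\}$, normalized so that $b_s=H_s+v$. Thus
\[b_w=\sum_{y\le w}v^{\ell(w)-\ell(y)}P_{y,w}(v^{-2})H_y,\qquad b_xb_y=\sum_zh_{x,y,z}b_z.\]
All $P_{y,w}$ and $h_{x,y,z}$ have non-negative coefficients. We write $f\preceq g$ if $g-f$ has non-negative coefficients.

Let $a$ be Lusztig's $a$-function. We use the properties P1--P15 of \cite[Chapters 14, 15]{L2}. In particular, if $e$ is the distinguished involution in the Kazhdan--Lusztig left cell of $y$, then
\begin{equation}\label{dist}
\deg h_{y^{-1},y,e}=a(y)=\val\tau(b_e).
\end{equation}

\subsection{Hecke category}
Fix a field $k$ of characteristic $p$. Let $\sH$ be the category of $B$-equivariant parity complexes on $G/B$ with coefficients in $k$. It is a Krull--Schmidt monoidal category under convolution $\star$. Up to shift, its indecomposable objects are the self-dual complexes $\sE_w$ supported on the Schubert varieties $X_w$. The unit is $\one=\sE_1$, and $c_w$ is the character of $\sE_w$.

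The elements $c_w$ depend only on $p$ and the flag variety. We may therefore assume that $G$ has connected centre and simply connected derived group, so that $\sH$ agrees with the diagrammatic Hecke category \cite[Part III]{RW}. We recall the following facts from \cite{JMW,JW,RW}.

\begin{enumerate}
\item[(H1)] We have $c_w=\sum_{y\le w}m_{y,w}b_y$, with $m_{w,w}=1$ and $m_{y^{-1},w^{-1}}=m_{y,w}$. All $m_{y,w}$ and $\mu_{x,y}^z$ are bar-invariant with non-negative coefficients.
\item[(H2)] The graded rank of $\bigoplus_j\Hom(\one,\sE_w[j])$ over $H^*_B(\mathrm{pt},k)$ is $\tau(c_w)$.
\item[(H3)] The object $\sE_{w^{-1}}$ is dual to $\sE_w$. In particular, there are morphisms $\eta:\one\to\sE_{w^{-1}}\star\sE_w$ and $\epsilon:\sE_w\star\sE_{w^{-1}}\to\one$ with $(\epsilon\star\sE_w)\circ(\sE_w\star\eta)=\mathrm{id}$.
\item[(H4)] Inversion on $G$ induces a covariant involution $\sigma$ of $\sH$ which reverses convolution and sends $\sE_w$ to $\sE_{w^{-1}}$.
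\end{enumerate}

We write $x\le_Ly$ if a shift of $\sE_x$ is a summand of $\sF\star\sE_y$ for some $\sF\in\sH$. The left $p$-cells are the equivalence classes of this preorder. Right and two-sided $p$-cells are defined similarly. By (H4), $x\le_Ly$ if and only if $x^{-1}\le_Ry^{-1}$.

\subsection{Parabolic subgroups}
Let $W_I$ be a standard parabolic subgroup and $P_I$ the corresponding subgroup of $G$. For $w\in W_I$ the variety $X_w$ lies in $P_I/B$, so $c_w$ can be computed in the Levi subgroup.

\begin{lem}\label{product}
Suppose that $W_I=W_1\times W_2$ is a product of standard parabolic subgroups, and let $w_i\in W_i$. Then $c_{w_1w_2}=c_{w_1}c_{w_2}$. Consequently:
\begin{enumerate}
\item if $w_1,w_2$ are involutions, then $\delta(w_1w_2)=\delta(w_1)+\delta(w_2)$;
\item if $w_1,w_1'$ lie in one left $p$-cell of $W_1$, then $w_1w_2$ and $w_1'w_2$ lie in one left $p$-cell of $W$.
\end{enumerate}
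\end{lem}

\begin{proof}
We have $X_{w_1w_2}=X_{w_1}\times X_{w_2}$. Forget the equivariance. The graded endomorphism algebra of $\sE_{w_i}$ is finite-dimensional and local, with residue field $k$. By the K\"unneth formula the same holds for $\sE_{w_1}\boxtimes\sE_{w_2}$, which is therefore the indecomposable parity complex for $w_1w_2$. Both $\tau$ and the structure constants are then multiplicative, which gives (1) and (2).
\end{proof}

The next lemma is Jensen's parabolic compatibility \cite{J1}. We include the short geometric proof.

\begin{lem}\label{coset}
If $u$ has minimal length in $uW_I$ and $y,w\in W_I$, then $m_{uy,uw}=m_{y,w}$.
\end{lem}

\begin{proof}
The part of $X_{uw}$ over the cell $BuP_I/P_I$ is open in $X_{uw}$. It is isomorphic to $\mathbb A^{\ell(u)}\times X_w$, compatibly with the stratifications. The restriction of $\sE_{uw}$ to this open set is indecomposable \cite[Proposition 2.11]{JMW}, so it is the shifted pullback of $\sE_w$. Hence the coefficient of $H_{uy}$ in $c_{uw}$ equals that of $H_y$ in $c_w$. The same holds for the Kazhdan--Lusztig basis. Every $z$ with $uy\le z\le uw$ lies in $uW_I$, and the lemma follows by unitriangularity.
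\end{proof}

\section{The canonical involution of a left $p$-cell}

In this section we prove the existence part of Conjecture \ref{conj}.

\begin{thm}\label{duflo}
Let $\Gamma$ be a left $p$-cell. There are $d\in\Gamma$, $j\in\Z$ and a non-zero morphism $\gamma:\one\to\sE_d[j]$ with the following properties.
\begin{enumerate}
\item For every $x\le_Ld$, the morphism $\sE_x\star\gamma$ is a split monomorphism.
\item For every $x\le_Ld$, each morphism $\one\to\sE_x[i]$ factors through $\gamma$.
\end{enumerate}
The pair $(d,j)$ is determined by $\Gamma$. Moreover, $d$ is an involution and $\delta(d)\ge0$.
\end{thm}

\begin{proof}
Choose $w\in\Gamma$ and take $\eta,\epsilon$ as in (H3). Decompose $\sE_{w^{-1}}\star\sE_w$ into indecomposables, and let $\gamma_1,\gamma_2,\dots$ be the components of $\eta$. By (H3), the identity of $\sE_w$ is a sum of endomorphisms, the $i$-th of which factors through $\sE_w\star\gamma_i$. The endomorphism ring of $\sE_w$ is local, so one of these is invertible. Call the corresponding component $\gamma:\one\to\sE_d[j]$. Then $\sE_w\star\gamma$ has a retraction $r$.

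Since $\sE_d[j]$ is a summand of $\sE_{w^{-1}}\star\sE_w$, we have $d\le_Lw$ and $d\le_Rw^{-1}$. Since $\sE_w$ is a summand of $\sE_w\star\sE_d[j]$, we have $w\le_Ld$. Hence $d\in\Gamma$ and $d^{-1}\le_Ld$.

Let $x\le_Ld$, so that a shift of $\sE_x$ is a summand of some $\sF\star\sE_w$. Up to shift, $\sE_x\star\gamma$ is a direct summand of the split monomorphism $\sF\star\sE_w\star\gamma$. This proves (1).

For (2), it suffices to treat a morphism $f:\one\to\sF\star\sE_w$. Put $g=(\sF\star\epsilon)\circ(f\star\sE_{w^{-1}})$. Then (H3) gives $f=(g\star\sE_w)\circ\eta$. On the other hand,
\[\eta=(\sE_{w^{-1}}\star r)\circ(\sE_{w^{-1}}\star\sE_w\star\gamma)\circ\eta=(\sE_{w^{-1}}\star r)\circ(\eta\star\sE_d[j])\circ\gamma.\]
Thus $f$ factors through $\gamma$.

Now suppose that $\gamma':\one\to\sE_{d'}[j']$ is such that each of $\gamma,\gamma'$ factors through the other. Write $\gamma'=\phi\gamma$ and $\gamma=\psi\gamma'$. Then $1-\psi\phi$ kills $\gamma\ne0$, so it is not invertible. By locality $\psi\phi$ is invertible, and therefore $(d',j')=(d,j)$. This proves uniqueness.

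We apply the same observation to $\sigma\gamma:\one\to\sE_{d^{-1}}[j]$. Since $d^{-1}\le_Ld$, property (2) shows that $\sigma\gamma$ factors through $\gamma$. Applying $\sigma$ shows that $\gamma$ factors through $\sigma\gamma$. Hence $d=d^{-1}$.

Finally, (1) with $x=d$ shows that $\sE_d[-j]$ is a summand of $\sE_d\star\sE_d$. By bar-invariance $\deg\mu_{d,d}^d\ge|j|$. By (H2) we have $j\ge\val\tau(c_d)$. Therefore $\delta(d)\ge0$.
\end{proof}

\section{Symmetric groups}

In this section $W$ is a symmetric group. Our goal is to find involutions of positive excess.

\subsection{Cellularity}
Let $(P,Q)$ be the pair of standard tableaux attached to $w\in S_N$ by the Robinson--Schensted correspondence. Write $\sh(w)$ for their shape and $c_{P,Q}=c_w$. The inverse $w^{-1}$ corresponds to $(Q,P)$. Let $d_P$ be the involution corresponding to $(P,P)$. The Kazhdan--Lusztig two-sided cells are the fibres of $\sh$. We order shapes by the two-sided order, with the longest element at the bottom.

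\begin{thm}[Jensen \cite{J1,J2}]\label{jensen}
The left, right and two-sided $p$-cells of $S_N$, and the order on two-sided $p$-cells, coincide with their Kazhdan--Lusztig counterparts. The basis $\{c_{P,Q}\}$ is cellular.
\end{thm}

Let $I^p_{<\lambda}$ be the two-sided ideal spanned by the $c_z$ with $\sh(z)<\lambda$. By cellularity \cite[Lemma 1.7]{GL}, there are Laurent polynomials $\langle Q,P'\rangle$ such that
\begin{equation}\label{cell}
c_{P,Q}\,c_{P',Q'}\equiv\langle Q,P'\rangle\,c_{P,Q'}\pmod{I^p_{<\lambda}}
\end{equation}
for all tableaux of shape $\lambda$. In particular $\mu_{d_Q,d_Q}^{d_Q}=\langle Q,Q\rangle$.

\begin{lem}\label{ideal}
The ideal $I^p_{<\lambda}$ lies in the span $I_{<\lambda}$ of the $b_z$ with $\sh(z)<\lambda$.
\end{lem}

\begin{proof}
Extend scalars to $\Q(v)$. The subquotient of $H$ attached to each Kazhdan--Lusztig two-sided cell $\nu$ is then a simple bimodule \cite[Theorem 1.4]{KL}. The cell $\nu$ contains the longest element $w_\nu$ of a standard parabolic subgroup. Hence $I_{<\lambda}$ is generated as an ideal by the $b_{w_\nu}$ with $\nu<\lambda$. Since $X_{w_\nu}$ is smooth, $b_{w_\nu}=c_{w_\nu}$. Thus $I_{<\lambda}\subset I^p_{<\lambda}$ over $\Q(v)$. The two spaces have the same dimension, so they are equal.
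\end{proof}

\subsection{A coset inside one cell}
Lanini and McNamara showed that any Bruhat interval of a symmetric group can be embedded so that its ends lie in one cell \cite{LM}. The following variant treats a whole coset at once.

\begin{lem}\label{onecell}
Let $n\ge1$ and $N=n+n^2(n+1)/2$. There is $u\in S_N$, of minimal length in $uS_n$, such that all elements of $uS_n$ have the same shape.
\end{lem}

\begin{proof}
Put $M_j=n(n+1-j)$ for $1\le j\le n$. Cut $\{1,\dots,N\}$ into single letters $a_j$ and intervals $A_j$ of size $M_j$, in the order
\[a_1<A_1<a_2<A_2<\dots<a_n<A_n.\]
Let $u$ have one-line notation $a_1\cdots a_n\,A_nA_{n-1}\cdots A_1$, where each $A_j$ is written increasingly. Then $u$ is minimal in $uS_n$. The other elements of the coset are obtained by permuting the first $n$ letters.

Fix such an element and $r\le n$. We claim that the largest union of $r$ increasing subsequences has size $\sum_{j\le r}(M_j+1)$. The subsequences $a_jA_j$ with $j\le r$ attain this size. Conversely, an increasing subsequence meets at most one interval $A_j$, and in that case it contains no $a_i$ with $i>j$. If $r$ subsequences together meet all of $A_1,\dots,A_r$, their union therefore lies in the union of the $a_jA_j$ with $j\le r$. Otherwise the intervals they meet have total size at most $\sum_{j\le r}M_j-n$, and the letters $a_i$ add at most $n$. This proves the claim.

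By Greene's theorem \cite{Gr}, the shape is $(M_1+1,\dots,M_n+1)$.
\end{proof}

\subsection{Involutions of positive excess}

\begin{prop}\label{excess}
Let $y,w\in S_N$ have the same shape, and suppose that $m_{y,w}\ne0$ has degree $\kappa$. If $w$ corresponds to $(P,Q)$, then
\[\delta(d_P)+\delta(d_Q)\ge4\kappa.\]
\end{prop}

\begin{proof}
Let $\lambda$ be the common shape. Let $e$ be the distinguished involution in the Kazhdan--Lusztig left cell of $y^{-1}$. It has shape $\lambda$. We compute the coefficient of $b_e$ in $c_wc_{w^{-1}}$ in two ways.

By \eqref{cell} and Lemma \ref{ideal}, this coefficient equals $\langle Q,Q\rangle\,m_{e,d_P}$. Expanding both factors in the Kazhdan--Lusztig basis and using (H1), we obtain
\[m_{y,w}^2\,h_{y,y^{-1},e}\preceq\langle Q,Q\rangle\,m_{e,d_P}.\]
Hence both factors on the right are non-zero, and \eqref{dist} gives
\[\deg\langle Q,Q\rangle+\deg m_{e,d_P}\ge a(y)+2\kappa.\]
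We also have $m_{e,d_P}\,\tau(b_e)\preceq\tau(c_{d_P})$. Since $m_{e,d_P}$ is bar-invariant, \eqref{dist} gives
\[\val\tau(c_{d_P})\le a(y)-\deg m_{e,d_P}.\]
Combining the last two inequalities, we get
\[\deg\langle Q,Q\rangle-\val\tau(c_{d_P})\ge2\kappa.\]
The same argument applied to $(y^{-1},w^{-1})$ gives this inequality with $P$ and $Q$ interchanged. The sum of the two left-hand sides is $\delta(d_P)+\delta(d_Q)$.
\end{proof}

\begin{thm}\label{typeA}
For every prime $p$, there are an integer $N$ and involutions $d',d''\in S_N$ such that $\delta(d')+\delta(d'')\ge4$.
\end{thm}

\begin{proof}
By McNamara's theorem \cite{M}, there are $n$ and $w\in S_n$ such that $\sE_w$ is not perverse. If every $m_{y,w}$ were constant, the stalks of $\sE_w$ would satisfy the support condition for perverse sheaves, and the self-dual complex $\sE_w$ would be perverse. Hence some $m_{y,w}$ has degree $\kappa\ge1$.

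Take $N$ and $u$ as in Lemma \ref{onecell}. Then $uy$ and $uw$ have the same shape, and $m_{uy,uw}=m_{y,w}$ by Lemma \ref{coset}. Now apply Proposition \ref{excess}.
\end{proof}

\section{Two involutions in one left $p$-cell}

We now find left $p$-cells with two involutions of finite excess. We use the fact that $c_w=b_w$ for all $w$ in types $B_3$, $C_3$ and $D_4$ when $p$ is odd \cite[\S5]{JW}.

\subsection{Rank three}

\begin{prop}\label{sp6}
Let $G=Sp_6$ with $p$ arbitrary, or $G=SO_7$ with $p$ odd. There are distinct involutions $d,x$ in one left $p$-cell with $\delta(d)=0$ and $\delta(x)=-4$.
\end{prop}

\begin{proof}
The two groups have the same Hecke algebra, so by the fact just recalled it suffices to treat $Sp_6$. Let $X=G/P_I$ be the $7$-dimensional variety of isotropic planes in a symplectic space of dimension $6$. The group $W_I$ has type $A_1\times A_1$.

The $G$-orbit of a pair $(U,U')$ is determined by $\dim(U\cap U')$ and the rank of the pairing $U\times U'\to\mathbb C$. The possible values are
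\[(2,0),\quad(1,0),\quad(1,1),\quad(0,1),\quad(0,2).\]
For fixed $U$, the corresponding strata of $X$ have dimensions $0,3,4,6,7$. Each orbit is stable under interchanging $U$ and $U'$, so the longest element of each double coset is an involution. Let $d$ and $x$ be the longest elements for $(1,1)$ and $(0,1)$. They have lengths $6$ and $8$.

Fix $U$, and let $L$ run over lines. Consider
\[Y_d=\{(L,U'):L\subset U\cap U'\},\qquad Y_x=\{(L,U'):L\subset U,\ U'\subset L^\perp\}.\]
The first is a $\p^3$-bundle over $\p(U)$. The second is a bundle over $\p(U)$ whose fibre is the variety of isotropic planes in $L^\perp$. This fibre is a hyperplane section of $\mathrm{Gr}(2,5)$, and it is smooth because the radical of $L^\perp$ contains no plane.

The projections of $Y_d$ and $Y_x$ to $X$ are resolutions of the closures of the strata $(1,1)$ and $(0,1)$. Their fibres are points or projective lines. The latter occur in codimension $4$ for $Y_d$, and in codimension at least $3$ for $Y_x$. Thus both resolutions are small. After pullback to $G/B$, the pushforwards of the shifted constant sheaves are parity complexes with characters $b_d$ and $b_x$. They contain $\sE_d$ and $\sE_x$ as summands. By (H1), $c_d=b_d$ and $c_x=b_x$ for every $p$. Also $c_{w_0}=b_{w_0}$ for the longest element $w_0$.

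We compute products by counting points over $\mathbb F_q$, with $q=v^{-2}$. Let $f(U,U')$ be the number of lines in $U\cap U'$, and $g(U,U')$ the number of lines in $U\cap U'^\perp$. By smallness, $b_d$ and $b_x$ are the pullbacks to pairs of flags of the functions $v^6f$ and $v^8g$. In particular,
\begin{equation}\label{tau}
\tau(c_d)=v^4+v^6,\qquad\tau(c_x)=v^6+v^8.
\end{equation}

Let $R(L,U)$ be the incidence matrix of lines and isotropic planes. Let $K(L,L')$ be the matrix of the relation $L\perp L'$. All these matrices have constant row and column sums, so we may compute modulo constant matrices. Put $\theta=q+q^2+q^3$. Direct counting gives
\[R^tR=f,\qquad R^tKR\equiv qg,\qquad RR^t=K+\theta\,\mathrm{Id},\qquad K^2\equiv q^4\,\mathrm{Id}.\]
For the second identity, note that a line of $U$ is orthogonal to exactly one line of $U'$, unless it is orthogonal to all $1+q$ of them. It follows that
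\[f^2=R^t(K+\theta)R\equiv qg+\theta f,\qquad g^2\equiv q^{-2}R^tK(K+\theta)KR\equiv q^2f^2.\]
Pulling back to flags multiplies a convolution product by $|P_I/B|=(1+q)^2$, and constant functions correspond to multiples of $c_{w_0}$. Therefore, modulo $c_{w_0}$,
\[c_d^2\equiv c_x^2\equiv(v+v^{-1})^2\bigl((v^2+1+v^{-2})\,c_d+c_x\bigr).\]
Hence $x\le_Ld\le_Lx$. Together with \eqref{tau}, this gives $\delta(d)=4-4=0$ and $\delta(x)=2-6=-4$.
\end{proof}

\subsection{Type $D_4$}

\begin{prop}\label{d4}
Let $G=SO_8$ with $p$ odd. There are distinct involutions $d,x$ in one left $p$-cell with $\delta(d)=0$ and $\delta(x)>-\infty$.
\end{prop}

\begin{proof}
We may work with the Kazhdan--Lusztig basis. Let $s$ be the central simple reflection and $w$ the product of the other three. Put $d=sws$ and $y=wsw$. We claim that
\begin{equation}\label{d4eq}
b_sb_wb_s=b_d,\qquad b_wb_sb_w=b_y+(v^2+3+v^{-2})b_w.
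\end{equation}
Write $b_w=\sum_{z\le w}v^{3-\ell(z)}H_z$. For $1\ne z\le w$, the length of $szs$ is $\ell(z)+2$, and the term $z=1$ contributes $(v^4+v^2)b_s$ to $b_sb_wb_s$. So $b_sb_wb_s$ satisfies the degree condition defining $b_d$, and $\tau(b_d)=v^3+v^5$. Next, $b_wH_sb_w=\sum v^{7-\ell(z)}H_z$, summed over the double coset of $s$ under the parabolic subgroup with longest element $w$. Moreover,
\[b_wb_sb_w=b_wH_sb_w+(v^4+3v^2+3+v^{-2})b_w.\]
Subtracting $(v^2+3+v^{-2})b_w$ leaves a bar-invariant element satisfying the degree condition defining $b_y$. This proves \eqref{d4eq}.

By P4 and P1, $3=a(w)\le a(d)\le\val\tau(b_d)=3$. Hence $d$ is distinguished, and $\delta(d)=0$ by \eqref{dist}.

Let $\rho$ be the two-dimensional irreducible representation of $W$. It factors through the map $W\to S_3$ that identifies the three outer reflections, and its $a$-value is $3$. Specialize to $v=1$. On $\rho$ we have $b_wb_sb_w=4b_w$, so \eqref{d4eq} gives $b_y=-b_w$. Thus $b_sb_yb_s$ acts as $-b_d\ne0$. Since $b_sb_yb_s$ is a non-negative combination of basis elements, it involves some $b_x$ with $x\ne d$ and $\rho(b_x)\ne0$. Then $a(x)\le3$ by \cite[Chapter 20]{L2}.

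By \eqref{d4eq} and positivity, $b_x$ also occurs in $b_d^2=(v+v^{-1})b_sb_wb_sb_wb_s$. Hence $h_{d,d,x}\ne0$. By P4, P9 and P10, $x$ lies in $\Gamma\cap\Gamma^{-1}$, where $\Gamma$ is the left cell of $d$. In classical types every element of $\Gamma\cap\Gamma^{-1}$ is an involution \cite[Chapter 12]{L1}.

It remains to show that $h_{x,x,x}\ne0$. Let $\{t_z\}$ be the basis of the asymptotic ring of the two-sided cell of $d$. By P15, the action $b_z\cdot t_{z'}=\sum_{z''}h_{z,z',z''}t_{z''}$ commutes with right multiplication in this ring \cite[Chapter 18]{L2}. We have $t_dt_x=t_x$, and $t_d$ occurs in $t_x^2$ with coefficient one. The coefficient of $t_x$ in $b_x\cdot t_x=(b_x\cdot t_d)t_x$, and that of $t_d$ in $b_d\cdot t_x=(b_d\cdot t_d)t_x$, give by positivity
\[h_{x,d,d}\preceq h_{x,x,x},\qquad h_{d,d,x}\preceq h_{d,x,d}.\]
Since $d$ and $x$ are involutions, $h_{d,x,d}=h_{x,d,d}$. Hence $h_{x,x,x}\ne0$.
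\end{proof}

\section{Failure of uniqueness}

In this section we assemble the counterexamples and finish the proof of Theorem \ref{intro}.

\begin{thm}\label{main}
Let $p$ be a prime and $C\ge0$. Let $G=Sp_{2n}$, or let $p$ be odd and $G=SO_{2n+1}$ or $SO_{2n}$. For all sufficiently large $n$, some left $p$-cell contains two distinct involutions of excess at least $C$.

If $C=0$ and $G=Sp_{2n}$ or $SO_{2n+1}$, it suffices that $n\ge2N+3$, where $N$ is as in Theorem \ref{typeA}.
\end{thm}

\begin{proof}
Let $W_0$ be the Weyl group of $Sp_6$, $SO_7$ or $SO_8$, according to the type of $G$. Take $d,x\in W_0$ from Proposition \ref{sp6} or \ref{d4}, and $d',d''\in S_N$ from Theorem \ref{typeA}. Choose $r\ge1$ with $\delta(x)+4r\ge C$ and $4r\ge C$.

If $n\ge\operatorname{rank}W_0+2rN$, then $G$ has a standard Levi subgroup with Weyl group $W_0\times(S_N\times S_N)^r$. Let $z\in(S_N\times S_N)^r$ be the involution with component $(d',d'')$ in each factor. By Lemma \ref{product}, the distinct involutions $dz$ and $xz$ lie in one left $p$-cell of $W$, and
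\[\delta(dz)\ge4r\ge C,\qquad\delta(xz)\ge\delta(x)+4r\ge C.\]
When $W_0$ has rank three we have $\delta(x)=-4$, so $r=1$ suffices for $C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
The first assertion of (1) is contained in Theorem \ref{duflo}. In type $A$, Theorem \ref{jensen} shows that each left $p$-cell contains exactly one involution, so the conjecture holds. Part (2) is the case $C=0$ of Theorem \ref{main}.
\end{proof}

\begin{rem}
The criterion cannot be repaired by changing the threshold. The cell $\{1\}$ has excess zero, so a positive threshold destroys existence, while a non-positive one does not give uniqueness. Nor can the inequality be replaced by the equality $\delta(d)=0$. By Theorem \ref{typeA}, for every $p$ some left $p$-cell of a symmetric group has an involution of positive excess as its only involution. The universal property in Theorem \ref{duflo} selects one involution in every left $p$-cell, for all $G$ and $p$.
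\end{rem}

\end{document}
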